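\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\textnormal{(\alph*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}

\title[The non-uniqueness locus of parabolic rays]{Fast Stable Manifolds and the Non-uniqueness Locus of Parabolic Rays in the Newtonian $N$-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the free-time minimizing parabolic motions of $N$ bodies in $\R^d$ that have a given initial configuration and a given limit shape $c$. Yang and Zhang proved almost-everywhere uniqueness for minimal $c$. We prove cone uniqueness and generic uniqueness for every central configuration, among rays that stay within $O(t^{1/2})$ of the homothetic motion. This restriction is automatic at local minima of the potential, and in general it cannot be removed. For minimal $c$, the exceptional initial configurations have a subanalytic closure, outside which the ray depends analytically on its initial point. The codimension of this closure is at least $\max\{1,d-2N+3\}$, and the bound is optimal for all $N$ and $d$. When $c$ lies in a hyperplane, or $d\ge N-1$, a single eigenvalue decides whether there is generically one ray, a continuum of rays from every point, or no ray. In particular, Euler's parabolic homothetic motion is a free-time minimizer exactly when it is non-spiraling.
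\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A completely parabolic motion expands like $t^{2/3}$ towards a central configuration $c$. The motions of this kind that minimize the action are the geodesic rays of the zero-energy Jacobi--Maupertuis metric. It is natural to ask how many such rays join a given configuration to a given $c$.

When $c$ minimizes the potential on the inertia sphere, Yang and Zhang \cite{YZ} showed that the ray is unique from a cone about $c$ and from almost every configuration. This leaves two questions: what happens for the other central configurations, and how large the exceptional set really is. We address both. The literal extension of the uniqueness theorem to all $c$ turns out to be false, already for three bodies. It becomes true once a rate of convergence is prescribed.

\subsection{Setting and main results}

Let $N\ge2$ and $d\ge2$, and fix masses $m_i>0$. Let $X$ be the space of $x\in(\R^d)^N$ with $\sum m_ix_i=0$. It has dimension $m=d(N-1)$ and carries the inner product $\ip xy=\sum m_i\,x_i\cdot y_i$. Write $x_{ij}=x_i-x_j$, let $\Omega\subset X$ be the set of collision-free configurations, and put
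\[
U(x)=\sum_{i<j}\frac{m_im_j}{|x_{ij}|},\qquad
\mathcal A(x)=\int\Bigl(\tfrac12\|\dot x\|^2+U(x)\Bigr)dt .
\]
Throughout, $c$ is a \emph{normalized central configuration}, that is, a critical point of $U$ on the unit sphere $\mathcal E$. It is \emph{minimal} if it is a global minimum of $U|_{\mathcal E}$. No nondegeneracy is assumed. Set
\[
a=\bigl(\tfrac92U(c)\bigr)^{1/3}c .
\]

A \emph{$c$-parabolic motion} is a solution $x:[1,\infty)\to\Omega$ of $\ddot x=\nabla U(x)$ with $t^{-2/3}x(t)\to a$. It \emph{starts} at $x(1)$. It is a \emph{$c$-ray} if each compact subarc minimizes $\mathcal A$ among curves with the same endpoints and any duration. Following Maderna \cite{Mad}, $c$ is \emph{minimizing} if $t^{2/3}a$ is a $c$-ray. We call a $c$-parabolic motion \emph{fast} if
\[
x(t)=t^{2/3}a+O(t^{1/2}).
\]
Let $\mathfrak M_c$ be the set of configurations from which at least two fast $c$-rays start, and let $\mathcal K_c$ be its closure in $\Omega$.

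\begin{theorem}[Cone and generic uniqueness for every $c$]\label{thm:general}
Let $c$ be any normalized central configuration.
\begin{enumerate}
\item If $c$ is a local minimum of $U|_{\mathcal E}$, every $c$-parabolic motion is fast.
\item A $c$-ray exists if and only if $c$ is minimizing. In that case there is an open cone containing $c$ from each point of which exactly one fast $c$-ray starts, and its initial velocity is a real-analytic function on the cone. Moreover, every fast $c$-parabolic motion is eventually free-time minimizing.
\item The set $\mathfrak M_c$ is contained in a countable union of analytic submanifolds of positive codimension.
\end{enumerate}
\end{theorem}

By (a), the word ``fast'' can be omitted at every local minimum. In particular, for minimal $c$ our $\mathfrak M_c$ is the exceptional set of \cite{YZ}.

For finer results, put $W(y)=U(y)+\frac19\|y\|^2$ and consider the condition
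\begin{equation}\label{H}
W(y)\ge W(a)-\tfrac1{72}\|y-a\|^2\qquad\text{for all }y\in X.\tag{H}
\end{equation}
Also define
\[
\nu(c)=\frac1{U(c)}\max_{\|x\|=1}\ \sum_{i<j}m_im_j\frac{|x_{ij}|^2}{|c_{ij}|^3}\ \ge1 .
\]

\begin{theorem}[Structure of the exceptional set]\label{thm:structure}
Condition \eqref{H} holds if $c$ is minimal or if $\nu(c)\le\frac98$. Under \eqref{H}, a fast $c$-ray starts from every $x\in\Omega$, and $\mathcal K_c$ is a subanalytic cone in $\Omega$ with
\[
1\le\codim\mathcal K_c\le d-1 .
\]
In particular, $\mathcal K_c$ is a locally finite union of analytic submanifolds. On the open dense set $\Omega\setminus\mathcal K_c$, the initial velocity of the unique fast $c$-ray is real-analytic.
\end{theorem}

\begin{theorem}[Optimal codimension]\label{thm:dimension}
Let $c$ be minimal. Then
\begin{equation}\label{eq:codim}
\codim\mathcal K_c\ge\max\{1,\,d-2N+3\}.
\end{equation}
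Equality holds for all masses, except possibly when $d$ is odd and $d\le N-1$. In that case equality holds if $m_1,\dots,m_d$ are fixed and the other masses equal a sufficiently small $\varepsilon$.

Moreover, $x\notin\mathcal K_c$ whenever the $2N-2$ vectors $x_{iN},c_{iN}$ $(i<N)$ are linearly independent.
\end{theorem}

\begin{theorem}[Limit shapes and failure of uniqueness]\label{thm:trichotomy}
Suppose that $c$ does not span $\R^d$, or that $d\ge N-1$.
\begin{enumerate}
\item If $\nu(c)=1$, then $c$ is a regular simplex and is minimal. Exactly one $c$-ray starts from each point of $\Omega\setminus\mathcal K_c$.
\item If $1<\nu(c)\le\frac98$, then $c$ is minimizing but is not a local minimum. A continuum of $c$-rays starts from every point of $\Omega$. From a point outside $\mathcal K_c$, exactly one $c$-ray is fast.
\item If $\nu(c)>\frac98$, there is no $c$-ray.
\end{enumerate}
\end{theorem}

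Theorem~\ref{thm:trichotomy} covers every central configuration of three bodies in the plane, and of three or four bodies in space. For an Euler configuration, $\nu(c)>\frac98$ is the spiraling condition of \cite{MMS}. For instance, the masses $(1,\mu,1)$ placed symmetrically on a line give $\nu=(4\mu+8)/(4\mu+1)$. Case (b) therefore occurs exactly for $\mu\ge55/4$.

Some questions remain open. For odd $d\le N-1$ and general masses, the codimension is only shown to lie between $1$ and $d-1$. If $c$ spans $\R^d$ and $d\le N-2$, we have a sufficient condition for $c$ to be minimizing, namely \eqref{H}, and a necessary one (Lemma~\ref{lem:basic}), but no criterion. Subanalyticity is proved only under \eqref{H}.

\subsection{Relation to earlier work}

For minimal $c$, the existence of minimizing parabolic motions from every configuration is due to Maderna--Venturelli \cite{MV}, Percino--S\'anchez-Morgado \cite{PSM} and Polimeni--Terracini \cite{PT}. Cone uniqueness, eventual minimality and almost-everywhere uniqueness for such $c$ are proved in \cite{YZ}. The proofs of Theorem~\ref{thm:general}(a) and (c) adapt two arguments of that paper: the decay of an energy defect, and Sard's theorem on backward stable sheets.

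The finest earlier description of the exceptional set that we know is due to Berti--Polimeni--Terracini \cite{BPT}. For minimal $c$, they show that the closure of the singular set of the renormalized value function is countably $\mathcal H^{m-1}$-rectifiable. Theorems~\ref{thm:structure} and~\ref{thm:dimension} add local finiteness, analyticity and the optimal dimension. Wu \cite{Wu1,Wu2} constructs expansive motions with prescribed asymptotic profiles and studies their minimality.

Rays with a non-minimal limit shape are mentioned in \cite{BPT} as a possibility that had not been excluded. Second variation arguments rule out spiraling configurations \cite{BS,MMS}, and these give Theorem~\ref{thm:trichotomy}(c). Non-spiraling homothetic parabolic motions are known to have Morse index zero \cite{HOY}, which is a local statement. Moeckel--Montgomery--S\'anchez Morgado \cite{MMS} asked whether Euler's homothetic motions are free-time minimizers, and answered negatively in the spiraling range. Theorem~\ref{thm:trichotomy} settles the remaining range, including its boundary. It also answers negatively the question in \cite{Mad} of whether, for generic masses, the minimizing configuration is unique up to isometry.

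Several tools are borrowed. Our functional is the renormalized action of \cite{PT} in other variables, and the role of Hardy's inequality goes back to \cite{BDFT}. Exponentially weighted functionals of this type are standard for travelling fronts \cite{LMN}. Convexity of $U$ in the squared mutual distances has been used for relative equilibria \cite{BT,CF}, and comparison with a Kepler problem on $X$ appears in \cite{PSM}. The subanalyticity argument follows Buchner's treatment of analytic cut loci \cite{Bu}. The length estimate is that of Haraux--Jendoubi \cite{HJ}, and the semiconcavity arguments are standard \cite{CS}.

\subsection{Outline of the argument}

\emph{The fast manifold.} Write $x=t^{2/3}a+t^{1/2}u(\log t)$. If $c$ is minimizing, then $u''=B^2u+O(e^{-\sigma/6}\|u\|^2)$, where $\sigma=\log t$ and $B\ge0$. The small bounded solutions form an analytic graph over their initial positions, even when $B$ has a kernel.

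\emph{No exit.} For non-minimal $c$ the action excess has no sign. We use the minimality of the homothetic motion to bound the initial velocity of nearby minimizers. The \L ojasiewicz inequality then keeps them close to $a$.

\emph{The exceptional set.} Under \eqref{H} the renormalized action is coercive. The rays from a compact set then belong to one compact analytic family, which gives subanalyticity. Averaging two rays in $\R^{2d}$ bounds the dimension from above. An explicit description of the rays from $-c$ bounds it from below.

\emph{Slow rays.} Convexity in the squared distances reduces \eqref{H} to an eigenvalue bound. At a saddle there are slowly converging motions, and minimizing the action relative to them produces further rays.

\subsection{Organization}

Section~\ref{sec:flow} introduces the variables, and Section~\ref{sec:fast} constructs the fast manifold. Sections~\ref{sec:cone} and~\ref{sec:generic} prove Theorems~\ref{thm:general} and~\ref{thm:structure}. Sections~\ref{sec:dimension} and~\ref{sec:slow} prove Theorems~\ref{thm:dimension} and~\ref{thm:trichotomy}. Two technical proofs are deferred to the appendices.

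\section{The flow in logarithmic time}\label{sec:flow}

Put $\sigma=\log t$, denote $d/d\sigma$ by a prime, and set
\[
x=t^{2/3}y,\qquad y=a+e^{-\sigma/6}u,\qquad
P(y)=W(y)-W(a)+\tfrac1{72}\|y-a\|^2 .
\]
We regard $x,y,u$ as three descriptions of one curve. A motion is fast exactly when $u$ is bounded, and \eqref{H} says that $P\ge0$. Newton's equation takes the equivalent forms
\begin{equation}\label{eq:ode}
y''+\tfrac13y'=\nabla W(y),\qquad u''=e^{\sigma/6}\nabla P(y).
\end{equation}
For $s\in\mathcal E\cap\Omega$, the function $r\mapsto W(rs)$ has its minimum $\frac13(\frac92U(s))^{2/3}$ at $r=(\frac92U(s))^{1/3}$. Thus $\nabla W(a)=0$. Also, $c$ is a local or global minimum of $U|_{\mathcal E}$ exactly when $a$ is one of $W$. Along solutions,
\begin{equation}\label{eq:E}
E:=\tfrac12\|y'\|^2-W(y)+W(a)\qquad\text{satisfies}\qquad E'=-\tfrac13\|y'\|^2 .
\end{equation}
If $y\to a$, then integrating $(e^{\sigma/3}y')'=e^{\sigma/3}\nabla W(y)$ gives $y'\to0$. Hence a $c$-parabolic motion has $E\to0$ and zero physical energy.

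For an interval $I$, define
\[
J_I(y)=\int_I\Bigl(\tfrac12\|u'\|^2+e^{\sigma/3}P(y)\Bigr)d\sigma,\qquad J=J_{[0,\infty)} .
\]
Two integrations by parts give, for compact $I$,
\[
\mathcal A(x)=J_I(y)+\Bigl[e^{\sigma/3}\bigl(\tfrac13\|y\|^2-\tfrac1{12}\|y-a\|^2+3W(a)\bigr)\Bigr]_{\partial I}.
\]
Call $y$ \emph{optimal} if it minimizes $J_I$ with fixed endpoints on each compact interval $I$ of its domain. By the last identity, this is minimality of $\mathcal A$ with fixed time. Shifts preserve optimality, because $J_I(y(\cdot+s))=e^{-s/3}J_{I+s}(y)$.

We use Marchal's theorem \cite{Mar,FT}: for $d\ge2$, a minimizer of $\mathcal A$ with fixed endpoints and fixed time has no collision at interior times. So an optimal curve with endpoints in $\Omega$ solves \eqref{eq:ode}. A $C^1_{\rm loc}$ limit of optimal curves that lies in $\Omega$ is again optimal, since a competitor can be adjusted near its endpoints at small cost.

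Finally, the dilations $x\mapsto\lambda x(1+\lambda^{-3/2}(t-1))$, $\lambda>0$, preserve the classes of $c$-rays and of fast motions. In particular, $\mathfrak M_c$ is a cone.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item A $c$-parabolic motion is a $c$-ray if and only if it is optimal.
\item If a $c$-ray exists, then $y\equiv a$ is optimal on $\R$. Consequently $c$ is minimizing and $D^2P(a)\ge0$.
\item If $c$ is a local minimum, every $c$-parabolic motion is fast.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Rays are clearly optimal. Conversely, let $x$ be optimal, and suppose that a curve of duration $t_2-t_1+\delta$ has smaller action than $x|_{[t_1,t_2]}$ and the same endpoints. Follow it by $x|_{[t_2,T]}$, reparametrized linearly to have duration $T-t_2-\delta$. Since the energy is zero, this multiplies $\mathcal A(x|_{[t_2,T]})=O(T^{1/3})$ by $\frac12(\kappa+\kappa^{-1})$, where $\kappa=1-\delta/(T-t_2)$. The added cost is $O(T^{-5/3})$. For large $T$ this contradicts optimality on $[t_1,T]$.

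(b) The shifts $y(\cdot+k)$ of a ray converge to $a$ in $C^1_{\rm loc}(\R)$, so $a$ is optimal. Its second variation $\int(\|u'\|^2+\ip{D^2P(a)u}u)$ is then nonnegative for all compactly supported $u$. Slowly varying $u$ give $D^2P(a)\ge0$.

(c) For large $\sigma$ we have $W(y)\ge W(a)$, so \eqref{eq:E} gives $E'\le-\frac23E$. Hence $\int_\sigma^\infty\|y'\|^2=3E(\sigma)\le Ce^{-2\sigma/3}$. Applying Cauchy--Schwarz on unit intervals and summing gives $\|y-a\|\le Ce^{-\sigma/3}$.
\end{proof}

\begin{lemma}[Convexity]\label{lem:convex}
\leavevmode
\begin{enumerate}
\item For all $y\in X$, $W(y)\ge W(a)-\frac19(\nu(c)-1)\|y-a\|^2$. Thus \eqref{H} holds if $\nu(c)\le\frac98$. It also holds if $c$ is minimal.
\item If $c$ does not span $\R^d$, the least eigenvalue of $D^2W(a)$ is $-\frac29(\nu(c)-1)$.
\item $\nu(c)=1$ if and only if $c$ is a regular simplex. This is the case if $c$ spans $\R^d$ and $d\ge N-1$.
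\item A minimal $c$ spans a space of dimension $\min\{d,N-1\}$, and it is a regular simplex if $d\ge N-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the symmetric operator $A$ by $\ip{Ay}y=\sum_{i<j}m_im_j|y_{ij}|^2/|a_{ij}|^3$. It acts on each of the $d$ coordinates by the same operator on an $(N-1)$-dimensional space. Its largest eigenvalue is $\frac29\nu(c)$, and $Aa=-\nabla U(a)=\frac29a$. Convexity of $s\mapsto s^{-1/2}$ gives
\[
\frac1{|y_{ij}|}\ge\frac1{|a_{ij}|}-\frac{|y_{ij}|^2-|a_{ij}|^2}{2|a_{ij}|^3}.
\]
Summing, and using $(\frac29-A)a=0$, we obtain
\begin{equation}\label{eq:convex}
W(y)-W(a)\ge\tfrac12\ip{(\tfrac29-A)(y-a)}{y-a},
\end{equation}
with equality only if $y$ and $a$ have the same mutual distances. This proves the inequality in (a). For minimal $c$, \eqref{H} follows from $W\ge W(a)$.

If all the vectors $y_i-a_i$ are orthogonal to the span of $c$, the two sides of \eqref{eq:convex} differ by $O(\|y-a\|^4)$. This gives (b).

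For a regular simplex, $A$ is scalar by the identity $\sum_{i<j} m_im_j|y_{ij}|^2=(\sum m_i)\|y\|^2$, so $\nu=1$. Conversely, let $\nu(c)=1$ and enlarge $d$ if necessary to at least $N-1$. By (a), both $a$ and a suitably scaled regular simplex minimize $W$. Equality in \eqref{eq:convex} shows that their mutual distances agree. If $c$ spans $\R^d$ and $d\ge N-1$, the coordinates of $a$ span the $(N-1)$-dimensional space above. They are eigenvectors with eigenvalue $\frac29$, so $\nu=1$. This proves (c).

If $c$ is minimal and does not span $\R^d$, then (b) gives $\nu=1$. So (d) follows from (c).
\end{proof}

\section{The fast stable manifold}\label{sec:fast}

In this section assume $D^2P(a)\ge0$, and let $B$ be its nonnegative square root. Fix a closed ball $\mathcal B\subset\Omega$ centered at $a$. While $y\in\mathcal B$, equation \eqref{eq:ode} reads
\begin{equation}\label{eq:u}
u''=B^2u+F(u),\qquad \|F(u)\|\le Ce^{-\sigma/6}\|u\|^2=C\|y-a\|\,\|u\| ,
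\end{equation}
where $F(u)=e^{\sigma/6}\bigl(\nabla P(y)-B^2(y-a)\bigr)$.

Let $\mathcal G$ be the Dirichlet Green operator of $-d^2/d\sigma^2+B^2$ on $[0,\infty)$. On the eigenspace of $B$ with eigenvalue $\beta$, its kernel is
\[
G_\beta(\sigma,\tau)=\frac{e^{-\beta|\sigma-\tau|}-e^{-\beta(\sigma+\tau)}}{2\beta}\quad(\beta>0),\qquad G_0(\sigma,\tau)=\min\{\sigma,\tau\}.
\]
It satisfies
\begin{equation}\label{eq:green}
0\le G_\beta\le\tau,\qquad G_\beta\le\frac{e^{-\beta|\sigma-\tau|}}{2\beta}\quad(\beta>0).
\end{equation}
By the maximum principle, the same bounds hold for the Dirichlet kernel on any $[0,L]$.

\begin{lemma}\label{lem:linear}
Let $u''=B^2u+f$ on $[0,\infty)$, with $\|f\|\le Me^{-\epsilon\sigma}$ for some $\epsilon>0$, and with $u=o(\sigma)$. Then $u=e^{-B\sigma}u(0)-\mathcal Gf$. Moreover,
\[
\|u\|+e^{\epsilon'\sigma}\bigl(\|u'\|+\|Bu\|\bigr)\le C\bigl(\|u(0)\|+M\bigr),
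\]
where $\epsilon'>0$ and $C$ depend only on $B$ and $\epsilon$.
\end{lemma}

\begin{proof}
The difference of the two sides of the formula solves the homogeneous equation, vanishes at $0$, and is $o(\sigma)$. So it is zero. The estimates follow from \eqref{eq:green}, from $|\partial_\sigma G_\beta|\le e^{-\beta|\sigma-\tau|}$, and from $\partial_\sigma G_0=\mathbf 1_{\{\tau>\sigma\}}$.
\end{proof}

In particular, along a fast motion $u'$ and $Bu$ decay exponentially. For bounded $u$ and large $\sigma$,
\begin{equation}\label{eq:tail}
e^{\sigma/3}P(y)=\tfrac12\|Bu\|^2+O(e^{-\sigma/6}).
\end{equation}
Hence $J$ is finite on fast motions.

\begin{proposition}[Local graph]\label{prop:local}
There are $\varrho>0$ and an open ball $\Xi\subset X$ about $0$ with the following property. For each $\xi\in\Xi$, exactly one solution $y_\xi$ on $[0,\infty)$ has $y_\xi(0)=a+\xi$ and $\sup\|u_\xi\|<\varrho$. The maps $\xi\mapsto u_\xi\in C_b([0,\infty),X)$ and $\xi\mapsto u_\xi'(0)$ are analytic, and $u_0=0$.
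\end{proposition}

\begin{proof}
By Lemma~\ref{lem:linear}, the small bounded solutions are the small solutions in $C_b$ of
\[
u=e^{-B\sigma}\xi-\mathcal GF(u).
\]
Let $P_j$ be the term of degree $j$ in the Taylor series of $\nabla P$ at $a$. Then
\[
e^{\sigma/6}F(u)=\sum_{j\ge2}e^{-(j-2)\sigma/6}P_j(u).
\]
This is an analytic map from a neighborhood of $0$ in $C_b$ to $C_b$, with zero differential at $0$. By \eqref{eq:green}, the operator $f\mapsto\mathcal G(e^{-\sigma/6}f)$ is bounded on $C_b$. So the analytic implicit function theorem applies. Finally, $u'(0)=-B\xi-\int_0^\infty e^{-B\tau}F(u)\,d\tau$.
\end{proof}

For $k\in\mathbb N$, let $\Xi_k\subset\Xi$ be the open set of $\xi$ for which $y_\xi$ extends without collision back to $\sigma=-k$. On $\Xi_k$ define
\[
y_{k,\xi}=y_\xi(\cdot-k),\qquad X_k(\xi)=y_{k,\xi}(0),\qquad J_k(\xi)=J(y_{k,\xi}).
\]
Shifting $y$ forward by $k$ replaces $u$ by $e^{-k/6}u(\cdot+k)$. Hence, for all large $k$, any given fast motion equals $y_{k,\xi}$ with $\xi=y(k)-a$. The choice of $k$ depends only on a bound for $\sup\|u\|$.

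\begin{lemma}\label{lem:dJ}
The maps $X_k$ and $J_k$ are analytic, and $dJ_k=-\ip{u_{k,\xi}'(0)}{dX_k}$.
\end{lemma}

\begin{proof}
The initial data of $y_{k,\xi}$ depend analytically on $\xi$. The first variation formula gives $dJ_{[0,L]}(y_{k,\xi})=[\ip{u'}{du}]_0^L$. As $L\to\infty$, $du(L)$ stays bounded and $u'(L)\to0$, locally uniformly in $\xi$. This proves the formula, whose right side is analytic.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $y_1$ be a fast ray. Let $y_2$ be a locally $H^1$ curve with $y_2(0)=y_1(0)$ that agrees with a fast motion for large $\sigma$. Then $J(y_1)\le J(y_2)$. In particular, fast rays from the same point have the same value of $J$.
\end{lemma}

\begin{proof}
Follow $u_2$ on $[0,L]$ and $\chi u_1+(1-\chi)u_2$ on $[L,2L]$, where $\chi=(\sigma-L)/L$. The functions $u_i$ are bounded, and $u_i'$ and $Bu_i$ decay exponentially. By \eqref{eq:tail}, the second piece costs $O(1/L)$. Optimality gives $J_{[0,2L]}(y_1)\le J_{[0,L]}(y_2)+O(1/L)$. Now let $L\to\infty$.
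\end{proof}

\section{Cone uniqueness}\label{sec:cone}

The following lemma is proved in Appendix~\ref{app:length}.

\begin{lemma}[Length estimate]\label{lem:length}
There are a neighborhood $\mathcal N$ of $(a,0)$ and constants $C,\vartheta>0$ such that every solution with $(y,y')\in\mathcal N$ on $[\sigma_0,\sigma_1]$ satisfies
\[
\int_{\sigma_0}^{\sigma_1}\|y'\|\le C\max_{i=0,1}\bigl(|E(\sigma_i)|+\|y'(\sigma_i)\|\bigr)^{\vartheta}.
\]
\end{lemma}

\begin{proposition}[No exit]\label{prop:noexit}
Let $c$ be minimizing. There is $C$ such that, for all small $\xi$ and all $L\ge1$, every minimizer of $J_{[0,L]}$ from $a+\xi$ to $a$ satisfies $\sup\|u\|\le C\|\xi\|$.
\end{proposition}

\begin{proof}
All constants below are independent of $L$ and $\xi$.

\emph{Step 1: the initial velocity.} Put $v=u'(0)$. Comparison with the function $(1-\sigma)_+\xi$ gives $J_{[0,L]}(y)\le C\|\xi\|^2$. Extend $u$ to $[-1,0]$ by $(1+\sigma)\xi$. The extended curve equals $a$ at both ends and has $J_{[-1,L]}\le C\|\xi\|^2$. On the other hand, every curve with these endpoints has $J_{[-1,L]}\ge0$, because $y\equiv a$ is optimal.

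Let $h=h_0/(1+\|v\|)$, with $h_0$ small and fixed. Since $u''$ is bounded while $y\in\mathcal B$ and $\sigma\le1$, the curve stays in the concentric ball of half the radius on $[-h,h]$. Add $(1-|\sigma|/h)_+\zeta$ to $u$, with $\zeta$ small. The first variation is $-\ip v\zeta$ on $[0,h]$ and $O(\|\xi\|\|\zeta\|)$ on $[-h,0]$. The remainder is $O(\|\zeta\|^2/h)$. Therefore
\[
0\le C\|\xi\|^2-\ip v\zeta+C\|\zeta\|^2/h .
\]
Take $\zeta=\kappa hv$ with $\kappa$ small and fixed. This gives $\|v\|^2/(1+\|v\|)\le C\|\xi\|^2$, and so $\|v\|\le C\|\xi\|$.

\emph{Step 2: confinement.} By Step 1, $E(0)\le C\|\xi\|^2$. Also $E(L)=\frac12\|y'(L)\|^2\ge0$. So \eqref{eq:E} gives
\[
0\le E\le C\|\xi\|^2\ \text{ on }[0,L],\qquad\int_0^L\|y'\|^2\le C\|\xi\|^2 .
\]
Fix a small $\delta>0$. Let $\sigma_1$ be the first time at which $\|y-a\|=\delta$, or $L$ if there is none. For small $\xi$ we have $\sigma_1\ge1$, by Step 1 and continuous dependence on initial data. On $[0,\sigma_1]$, $y'$ is bounded by the definition of $E$, and $y''$ is bounded by \eqref{eq:ode}. The integral bound then implies $\sup_{[0,\sigma_1]}\|y'\|\le C\|\xi\|^{2/3}$. By Lemma~\ref{lem:length}, the length of $y|_{[0,\sigma_1]}$ tends to zero with $\xi$. Hence, for small $\xi$, $\sigma_1=L$ and $\|y-a\|<\delta$ on $[0,L]$.

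\emph{Step 3: decay.} Choose $\epsilon\in(0,\frac1{24}]$ smaller than every positive eigenvalue of $B$. Put $M=\max_{[0,L]}e^{-\epsilon\sigma}\|u\|$. By \eqref{eq:u}, $\|F(u)\|\le C\delta Me^{\epsilon\sigma}$.

On $\ker B$, integrate \eqref{eq:u} twice from $0$ and use Step 1. On $(\ker B)^\perp$, use the boundary values $\xi$ and $0$ with the second bound in \eqref{eq:green}. Together these give $M\le C\|\xi\|+C\delta M$, with $C$ independent of $\delta$. For small $\delta$ we get $M\le C\|\xi\|$.

Now \eqref{eq:u} improves to $\|F(u)\|\le C\|\xi\|^2e^{-\sigma/12}$. The first bound in \eqref{eq:green} then gives $\|u\|\le\|\xi\|+C\|\xi\|^2$ on $[0,L]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textnormal{(a)} and \textnormal{(b)}]
Part (a) and the equivalence in (b) follow from Lemma~\ref{lem:basic}. Let $c$ be minimizing and $\xi$ small. The minimizers in Proposition~\ref{prop:noexit} exist by the direct method. As $L\to\infty$, a subsequence converges in $C^1_{\rm loc}$ to an optimal solution with $\sup\|u\|<\varrho$. This solution is $y_\xi$. So $y_\xi$ is a fast ray for all small $\xi$. Every fast motion has a shift of this form, and is therefore eventually free-time minimizing.

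For small $\xi$, the backward shift $y_\xi(\cdot-1)$ belongs to the same local family. Thus $y_\xi$ is optimal on $[-1,\infty)$. Let $\tilde y$ be any fast ray from $a+\xi$. By Lemma~\ref{lem:glue}, $J(\tilde y)=J(y_\xi)$. So the concatenation of $y_\xi|_{[-1,0]}$ with $\tilde y$ has the same value of $J_{[-1,\infty)}$ as $y_\xi$. By Lemma~\ref{lem:glue} again, no compactly supported perturbation lowers this value. The concatenation is therefore smooth at $0$, and $\tilde y=y_\xi$.

This proves uniqueness near $a$, and Proposition~\ref{prop:local} gives analyticity. Dilations extend both statements to a cone.
\end{proof}

\section{Generic uniqueness}\label{sec:generic}

We use the following facts about bounded subanalytic subsets of Euclidean spaces \cite{BM,DM}. They are stable under finite unions, differences, products, projections and closure. They include the graph of an analytic map over a finite union of closed balls inside its domain. Each such set is a finite union of analytic submanifolds, and its closure has the same dimension.

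\subsection{Backward sheets}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textnormal{(c)}]
We may assume that $c$ is minimizing. Let $T_k$ be the set of $x$ for which there are $\xi\ne\tilde\xi$ in $\Xi_k$ with
\[
X_k(\xi)=X_k(\tilde\xi)=x,\qquad J_k(\xi)=J_k(\tilde\xi).
\]
By Lemma~\ref{lem:glue}, $\mathfrak M_c\subset\bigcup_kT_k$. Exhausting $\Xi_k$ by finite unions of closed balls shows that $T_k$ is a countable union of bounded subanalytic sets. So it suffices to prove that $T_k$ has measure zero.

The critical values of $X_k$ form a null set, by Sard's theorem. Suppose that $\xi$ and $\tilde\xi$ are regular points. The two local inverses of $X_k$ give two analytic functions $J_k\circ X_k^{-1}$ near $x$. By Lemma~\ref{lem:dJ}, their gradients at $x$ are $-u'_{k,\xi}(0)$ and $-u'_{k,\tilde\xi}(0)$. These differ, because the two motions are distinct. So near $x$ the functions agree only on a hypersurface. Countably many neighborhoods cover all such pairs $(\xi,\tilde\xi)$.
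\end{proof}

\subsection{The value function}

For the rest of this section assume \eqref{H}. Then $J_I\ge0=J_I(a)$, so $c$ is minimizing. For $x\in\Omega$ put
\[
V(x)=\inf\{J(y):y\in H^1_{\rm loc},\ y(0)=x\},\qquad
\Sigma(x)=\{-u'(0):y\text{ is a fast ray from }x\}.
\]
The physical initial velocity is $\frac16a+\frac12x+u'(0)$. Thus $\Sigma(x)$ parametrizes the fast rays from $x$.

\begin{proposition}\label{prop:value}
Let $\mathcal S\subset\Omega$ be compact.
\begin{enumerate}
\item The infimum $V(x)$ is attained, and the minimizers are exactly the fast rays from $x$.
\item The set $\{(x,p):x\in\mathcal S,\ p\in\Sigma(x)\}$ is compact, and $\sup\|u\|$ is uniformly bounded over the corresponding rays.
\item For $x\in\mathcal S$, $p\in\Sigma(x)$ and small $\zeta$,
\begin{equation}\label{eq:semi}
V(x+\zeta)\le V(x)+\ip p\zeta+C\|\zeta\|^2 .
\end{equation}
\item $V(x+\zeta)=V(x)+\min_{p\in\Sigma(x)}\ip p\zeta+o(\|\zeta\|)$. If $\eta_i\downarrow0$, $\zeta_i\to\zeta$ and $p_i\in\Sigma(x+\eta_i\zeta_i)$, then every limit point of $(p_i)$ minimizes $\ip\cdot\zeta$ on $\Sigma(x)$.
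\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Omega$ is connected, $V$ is finite. It is upper semicontinuous, as one sees by modifying a curve near $\sigma=0$. Since $P\ge0$,
\[
\|u(\sigma)-u(0)\|\le\sqrt{2\sigma J(y)} .
\]
Consider a sequence of curves with bounded $J$ and convergent initial points. By weak compactness and Fatou's lemma, a subsequence converges locally uniformly to a curve whose $J$ is at most the lower limit. So minimizers exist. They are optimal, hence collision-free solutions.

Minimizers from $\mathcal S$ satisfy $\|u\|\le C\sqrt{1+\sigma}$. They therefore lie in $\mathcal B$ after a uniform time, and from then on $\|F(u)\|\le C(1+\sigma)e^{-\sigma/6}$. Lemma~\ref{lem:linear}, applied from that time, bounds $u$ uniformly. Thus minimizers are fast rays. The converse follows from Lemma~\ref{lem:glue}.

By upper semicontinuity of $V$, a limit of minimizers from points of $\mathcal S$ is a minimizer. It is collision-free, so \eqref{eq:ode} upgrades the convergence to $C^1_{\rm loc}$. This proves (a) and (b).

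By (b), on $[0,1]$ these rays stay in a compact subset of $\Omega$. Replacing $u$ by $u+(1-\sigma)_+\zeta$ gives (c).

Apply (c) at $x$ and at $x+\zeta$. For $\tilde p\in\Sigma(x+\zeta)$ this gives
\[
\ip{\tilde p}\zeta-C\|\zeta\|^2\le V(x+\zeta)-V(x)\le\min_{p\in\Sigma(x)}\ip p\zeta+C\|\zeta\|^2 .
\]
By (b), the distance from $\tilde p$ to $\Sigma(x)$ tends to zero with $\zeta$. Both assertions of (d) follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

The sufficient conditions for \eqref{H} are in Lemma~\ref{lem:convex}. Existence is Proposition~\ref{prop:value}(a).

\emph{Subanalyticity.} Let $\mathcal S\subset\Omega$ be a closed ball. By Proposition~\ref{prop:value}(b), there is one $k$ such that all fast rays from $\mathcal S$ have the form $y_{k,\xi}$, with $\xi$ in a compact subset of $\Xi_k$. Enclose this subset in a finite union $Z\subset\Xi_k$ of closed balls.

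For $x\in\mathcal S$, the fast rays from $x$ correspond exactly to the minimizers of $J_k$ on $Z\cap X_k^{-1}(x)$. The set of $x\in\mathcal S$ for which there are two minimizers is obtained from the graph of $(X_k,J_k)|_Z$ by the operations listed above. So $\mathfrak M_c\cap\mathcal S$ is subanalytic. By Theorem~\ref{thm:general}(c), its dimension is less than $m$. The same holds for its closure.

\emph{Analyticity.} Let $\mathcal S$ be a closed ball centered at $x_0$ and disjoint from $\mathcal K_c$, and take $k$ as above. For $x\in\mathcal S$, write the unique fast ray as $y_{k,\xi(x)}$, and write $\Sigma(x)=\{p(x)\}$. The maps $\xi$ and $p$ are continuous, and $X_k(\xi(x))=x$. By invariance of domain, the image of $\xi(\cdot)$ contains a neighborhood of $\xi(x_0)$. Hence $y_{k,\xi}$ is a ray for every $\xi$ in this neighborhood.

Fix a small $s>0$. For $x$ near $x_0$, the shift $y_{k,\xi(x)}(\cdot-s)$ is again of this form. So the ray from $x$, extended to $[-s,\infty)$, minimizes $J_{[-s,\infty)}$. Compare it with the curve obtained by adding $(1+\sigma/s)\zeta$ to $u$ on $[-s,0]$ and continuing with a ray from $x+\zeta$. This gives
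\[
V(x+\zeta)\ge V(x)+\ip{p(x)}\zeta-C\|\zeta\|^2 ,
\]
uniformly for $x$ near $x_0$. Together with \eqref{eq:semi}, it shows that $V$ is $C^{1,1}$ there, so $p$ is Lipschitz.

The point $\xi(x)$ is obtained from $(x,p(x))$ by flowing for time $k$, so $\xi$ is Lipschitz too. Thus $X_k$ has a Lipschitz local inverse, and $dX_k$ is invertible at $\xi(x_0)$. Therefore $\xi$ and $p$ are analytic near $x_0$.

\emph{The bound $\codim\mathcal K_c\le d-1$.} Use linear coordinates $(x_{12},z)\in\R^d\times\R^{m-d}$ near a configuration whose only collision is $x_1=x_2$. Consider a small sphere $\{|x_{12}|=r\}$ with $z$ fixed, and suppose that it misses $\mathfrak M_c$. Then the fast ray depends continuously on its initial point in this sphere. The maps $y_{12}(\sigma)/|y_{12}(\sigma)|$ form a homotopy of self-maps of $S^{d-1}$, starting at the identity. By Proposition~\ref{prop:value}(b) they converge uniformly to a constant as $\sigma\to\infty$, which is impossible.

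So the image of $\mathfrak M_c$ under $x\mapsto(|x_{12}|,z)\in\R^{m-d+1}$ has interior points. Hence $\dim\mathcal K_c\ge m-d+1$. \qed

\section{Dimension of the non-uniqueness locus}\label{sec:dimension}

In this section $c$ is minimal. Put $n=N-1$, let $\Lambda\subset\R^d$ be the span of the $c_i$, and let $\ell=\dim\Lambda$. By Lemma~\ref{lem:convex}, $\ell=\min\{d,n\}$.

\subsection{A uniqueness criterion}

\begin{proposition}\label{prop:independent}
If the $2n$ vectors $x_{iN},c_{iN}$ are linearly independent, exactly one $c$-ray starts from $x\in\Omega$. Consequently, $\codim\mathcal K_c\ge d-2n+1$ for $d\ge2n$.
\end{proposition}

\begin{proof}
Here $d\ge2n$, so $c$ is a regular simplex. It is therefore minimal in every dimension.

A solution stays in the span of its initial positions and velocities, which has dimension at most $2n$. For a $c$-ray from $x$, this span contains all $x_i$ and all $c_i$. Hence it equals their span. In particular, when $\R^d$ is embedded in a larger space, all $c$-rays from $x$ stay in $\R^d$, and $V(x)$ is unchanged.

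Embed $\R^d$ in $\R^d\times\R^d$ by $v\mapsto(v,v)/\sqrt2$. Given two rays $y_1,y_2$ from $x$, consider the curve $y=(y_1,y_2)/\sqrt2$, which starts at the image of $x$. Each quadratic term of $J(y)$ is the average of the corresponding terms for $y_1$ and $y_2$. The squared mutual distances are also averages, so $U(y)\le\frac12(U(y_1)+U(y_2))$ by convexity. Thus $J(y)\le V(x)$, and $y$ is a ray. It therefore stays in the diagonal, which means $y_1=y_2$.

Independence fails exactly when the projections of the $x_{iN}$ to $\Lambda^\perp$ form a $(d-n)\times n$ matrix of rank less than $n$. This is a closed condition of codimension $d-2n+1$.
\end{proof}

\subsection{The rays from the antipodal configuration}

Let $\mathcal Q$ be the set of linear isometric embeddings $Q:\Lambda\to\R^d$ with $v\cdot Qv=0$ for all $v\in\Lambda$. Write $Qc=(Qc_i)_i$ and $v_*=\sqrt{2U(c)}$.

\begin{lemma}\label{lem:antipode}
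If $\mathcal Q\ne\emptyset$, the initial velocities of the $c$-rays from $-c$ are exactly the vectors $v_*Qc$ with $Q\in\mathcal Q$.
\end{lemma}

\begin{proof}
The Kepler potential $U^0(x)=U(c)/\|x\|$ on $X$ satisfies $U^0\le U$. The associated functional therefore satisfies $J^0\le J$. This Kepler problem is a two-body problem in $\R^m$, so Proposition~\ref{prop:value} applies to it.

A minimizer of $J^0$ from $-c$ is a zero-energy Kepler orbit with limit direction $c$. Hence it is a parabola with vertex $-c$ and initial velocity $v_*\omega$, where $\omega\perp c$ is a unit vector. By rotational symmetry, every such $\omega$ gives a minimizer. Its direction sweeps half of the great circle $s(\theta)=c\cos\theta+\omega\sin\theta$.

Suppose that $U$ is constant on one of these circles. Then the minimum values of $J$ and $J^0$ agree. So the minimizers of $J$ are exactly the parabolas on whose circles $U$ is constant. It remains to identify these circles.

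On such a circle there are no collisions, and
\[
|s_{ij}(\theta)|^2=\lambda_{ij}\bigl(1-\beta_{ij}\cos2(\theta-\theta_{ij})\bigr),\qquad\lambda_{ij}>0,\quad0\le\beta_{ij}<1 .
\]
Suppose that $\beta=\max\beta_{ij}>0$, attained for a pair with phase $\theta_0$. Continue $U(s(\theta))$ analytically along $\theta=\theta_0+\sqrt{-1}\,\tau$, and let $\cosh2\tau\uparrow1/\beta$. The terms with $\beta_{ij}=\beta$ and $\theta_{ij}\equiv\theta_0\pmod\pi$ tend to $+\infty$, while the others stay bounded. This contradicts constancy.

So all mutual distances are constant, which means $|\omega_{ij}|=|c_{ij}|$ and $\omega_{ij}\cdot c_{ij}=0$. The first condition gives $\omega=Qc$ for an isometric embedding $Q$. The second gives $v\cdot Qv=0$ on $\Lambda$, by polarization. Conversely, each $Q\in\mathcal Q$ gives a circle with constant mutual distances.
\end{proof}

\begin{lemma}\label{lem:face}
Let $x_0\in\Omega$ and $\zeta_0\in X$. Suppose that the minimizers of $\ip\cdot{\zeta_0}$ on $\Sigma(x_0)$ form a sphere
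\[
S=\{p_0+\omega:\ \omega\in Y,\ \|\omega\|=r\},
\]
where $r>0$ and $Y\subset X$ is a subspace of dimension $j\ge1$. Then $\codim\mathcal K_c\le j$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:value}(d), we can fix $\delta>0$ so that, for all small $\eta>0$,
\begin{equation}\label{eq:nearS}
\operatorname{dist}(p,S)<r/2\qquad\text{if }p\in\Sigma(x_0+\eta\zeta)\text{ and }\|\zeta-\zeta_0\|\le2\delta .
\end{equation}
Let $g(\zeta)=\min_{p\in\Sigma(x_0)}\ip p\zeta$. Testing with $p\in S$ gives
\[
g(\zeta_0+\omega)-\ip{p_0}\omega\le g(\zeta_0)-r\|\omega\|\qquad(\omega\in Y).
\]
Take $\eta$ small and $\omega^\perp\in Y^\perp$ small. By Proposition~\ref{prop:value}(d), the function
\[
\omega\longmapsto V\bigl(x_0+\eta(\zeta_0+\omega^\perp+\omega)\bigr)-\eta\ip{p_0}\omega
\]
on $Y$ is larger at $0$ than on the sphere $\|\omega\|=\delta$. So it has a maximum inside this sphere. Let $x$ be the corresponding configuration.

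If $\Sigma(x)=\{p\}$, then $V$ is differentiable at $x$ with gradient $p$. Hence $p-p_0\perp Y$ and $\operatorname{dist}(p,S)\ge r$, contradicting \eqref{eq:nearS}. So $x\in\mathfrak M_c$. Varying $\omega^\perp$, we see that the projection of $\mathfrak M_c$ to $Y^\perp$ has interior points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dimension}}

Inequality \eqref{eq:codim} and the last assertion follow from Theorem~\ref{thm:structure} and Proposition~\ref{prop:independent}.

To prove equality we apply Lemma~\ref{lem:face} at $x_0=-c$. Choose orthonormal bases $e_1,\dots,e_\ell$ of $\Lambda$ and $f_1,\dots,f_q$ of $\Lambda^\perp$, where $q=d-\ell$.

Prescribe the values $Qe_i=g_i$ for some indices $i$, compatibly with at least one $Q\in\mathcal Q$. The elements of $\mathcal Q$ with these values are exactly the maximizers of $\sum_i Qe_i\cdot g_i$. The linear map $Q\mapsto Qc$ is injective, so this sum equals $\ip{Qc}{\zeta_0}$ for some $\zeta_0\in X$. By Lemma~\ref{lem:antipode}, these $Q$ correspond to the minimizers of $\ip\cdot{\zeta_0}$ on $\Sigma(-c)$. We use repeatedly that $e_i\cdot Qe_k=-e_k\cdot Qe_i$.

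\emph{Case $d\ge2n$.} Here $q\ge\ell=n$. Prescribe $Qe_i=f_i$ for $i<\ell$. Then $Qe_\ell$ is orthogonal to $\Lambda$ and to $f_1,\dots,f_{\ell-1}$, and it can be any unit vector of $\spn(f_\ell,\dots,f_q)$. The corresponding vectors $Qc$ form a round sphere with $j=q-\ell+1=d-2n+1$.

\emph{Case $d<2n$.} Here $q<\ell$. Choose $q'\in\{q,q-1\}$ with $q'\ge0$ and $\ell-q'$ even. This is possible unless $q=0$ and $\ell$ is odd, that is, unless $d$ is odd and $d\le n$. Prescribe
\[
Qe_i=f_i\quad(i\le q'),\qquad Qe_i=e_{i+1},\ \ Qe_{i+1}=-e_i\quad(i=q'+1,q'+3,\dots,\ell-3).
\]
Then $Q$ maps the plane $\Pi=\spn(e_{\ell-1},e_\ell)$ into $\Pi\oplus\spn(f_{q'+1},\dots,f_q)$. The second summand has dimension at most one, so some unit vector of $\Pi$ is mapped into $\Pi$. Skew-symmetry then forces $Q|_\Pi$ to be one of the two rotations by a right angle. Both occur. We obtain two points, which form a sphere with $j=1$.

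Lemma~\ref{lem:face} gives equality in both cases. The assertion about small masses is deduced from the second case in Appendix~\ref{app:masses}. \qed

\section{Non-minimal limit shapes}\label{sec:slow}

\begin{proposition}\label{prop:continuum}
Assume \eqref{H}, and suppose that $D^2W(a)$ has a negative eigenvalue. Then a continuum of $c$-rays starts from every $x\in\Omega$.
\end{proposition}

\begin{proof}
\emph{Step 1: slow solutions.} Since $B^2=D^2W(a)+\frac1{36}$, the least eigenvalue $\beta$ of $B$ lies in $[0,\frac16)$. Let $b$ be a unit eigenvector for $\beta$. If $\beta>0$, put $g(\sigma)=\beta^{-1}\sinh\beta\sigma$ and choose $\gamma$ with $\max\{0,2\beta-\frac16\}<\gamma<\beta$. If $\beta=0$, put $g(\sigma)=\sigma$ and $\gamma=0$.

For small $\lambda\in\R$, consider the map $\phi\mapsto-\mathcal GF(\lambda gb+\phi)$ on the set $\{\|\phi(\sigma)\|\le|\lambda|e^{\gamma\sigma}\}$. On this set,
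\[
\|F\|\le C\lambda^2e^{\gamma\sigma}\quad(\beta>0),\qquad
\|F\|\le C\lambda^2(1+\sigma)^2e^{-\sigma/6}\quad(\beta=0).
\]
By \eqref{eq:green}, the map preserves the set. In the same way, it has Lipschitz constant $O(|\lambda|)$ for the norm $\sup e^{-\gamma\sigma}\|\phi\|$. Its fixed point gives a solution $z=a+e^{-\sigma/6}u_z$ of \eqref{eq:ode} with
\begin{equation}\label{eq:slow}
u_z/g\to\lambda b,\qquad\|z-a\|\le C|\lambda|e^{-\epsilon\sigma},
\end{equation}
where $\epsilon>0$ is independent of $\lambda$.

\emph{Step 2: a lower bound.} Put $R(y,z)=P(y)-P(z)-\ip{\nabla P(z)}{y-z}$. We claim that, for $z$ near $a$ and all $y\in X$,
\begin{equation}\label{eq:R}
R(y,z)\ge-C\|z-a\|^{1/2}\|y-z\|^2 .
\end{equation}
Let $\delta=\|z-a\|$. If $\|y-z\|\le\delta^{1/2}$, use Taylor's formula and $D^2P(a)\ge0$. Otherwise use $P(y)\ge0$, $P(z)\le C\delta^2$ and $\|\nabla P(z)\|\le C\delta$.

\emph{Step 3: minimization relative to $z$.} Write $y=z+e^{-\sigma/6}w$. On curves with $y(0)=x$ and $w'\in L^2$, define
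\[
J^z(y)=\int_0^\infty\Bigl(\tfrac12\|w'\|^2+e^{\sigma/3}R(y,z)\Bigr)d\sigma .
\]
Since $z$ solves \eqref{eq:ode}, on each compact interval $I$ we have
\[
J_I(y)=J_I(z)+J^z_I(y)+\bigl[\ip{u_z'}w\bigr]_{\partial I}.
\]
So every minimizer of $J^z$ is optimal.

By \eqref{eq:slow} and \eqref{eq:R},
\[
e^{\sigma/3}R\ge-\chi(\sigma)\|w\|^2,\qquad\chi(\sigma)=C|\lambda|^{1/2}e^{-\epsilon\sigma/2}.
\]
Also $\|w(\sigma)\|^2\le2\|w(0)\|^2+2\sigma\int\|w'\|^2$. For small $\lambda$ it follows that
\[
J^z(y)\ge\tfrac14\int\|w'\|^2-C\|w(0)\|^2 .
\]
The infimum is finite, since $x$ can be joined to $z(1)$ in $\Omega$. Along a subsequence of a minimizing sequence, $w'$ converges weakly in $L^2$ and $w$ converges locally uniformly. Apply Fatou's lemma to $e^{\sigma/3}R+\chi\|w\|^2\ge0$, and dominated convergence to $\chi\|w\|^2$. This shows that the limit is a minimizer.

The minimizer is a collision-free solution with $w=O(\sqrt\sigma)$ as $\sigma\to\infty$. Hence $y\to a$, and it is a $c$-ray by Lemma~\ref{lem:basic}(a). Since $g\ge\sigma$, it satisfies $u/g\to\lambda b$. So different values of $\lambda$ give different rays.
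\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trichotomy}]
If $\nu(c)=1$, then $c$ is a minimal regular simplex by Lemma~\ref{lem:convex}. Part (a) follows from Theorems~\ref{thm:general}(a) and~\ref{thm:structure}.

If $\nu(c)>1$, then $c$ does not span $\R^d$, by the hypothesis and Lemma~\ref{lem:convex}(c). So the least eigenvalue of $D^2W(a)$ is $-\frac29(\nu(c)-1)<0$. For $\nu(c)\le\frac98$, condition \eqref{H} holds, and Proposition~\ref{prop:continuum} and Theorem~\ref{thm:structure} give (b). For $\nu(c)>\frac98$, the operator $D^2P(a)=D^2W(a)+\frac1{36}$ has a negative eigenvalue, and Lemma~\ref{lem:basic}(b) gives (c).
\end{proof}

\appendix

\section{Proof of the length estimate}\label{app:length}

Since $W$ is analytic, the \L ojasiewicz gradient inequality \cite{BM} gives $\vartheta\in(0,\frac12]$ such that $|W-W(a)|^{1-\vartheta}\le C\|\nabla W\|$ near $a$. Along a solution, put
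\[
\Gamma=\|y'\|+\|\nabla W(y)\|,\qquad\Phi=E-\kappa\ip{\nabla W(y)}{y'} .
\]
By \eqref{eq:ode} and \eqref{eq:E},
\[
\Phi'=-\tfrac13\|y'\|^2-\kappa\ip{D^2W(y)y'}{y'}-\kappa\|\nabla W\|^2+\tfrac\kappa3\ip{\nabla W}{y'} .
\]
For small fixed $\kappa>0$, this is at most $-\Gamma^2/C$ near $(a,0)$. Also $|\Phi|\le C\Gamma^2+|W-W(a)|$, so $|\Phi|^{1-\vartheta}\le C\Gamma$ there.

Hence, wherever $\Phi\ne0$,
\[
-\bigl(\operatorname{sgn}(\Phi)|\Phi|^{\vartheta}\bigr)'\ge\Gamma/C .
\]
The monotone function $\Phi$ vanishes at most on one interval, and $\Gamma=0$ in the interior of that interval. Integrating, and using $|\Phi|\le|E|+C\|y'\|$, proves Lemma~\ref{lem:length}. \qed

\section{Proof of optimality for small masses}\label{app:masses}

Let $d$ be odd and $N>d$. Fix $m_1,\dots,m_d$, and let the other masses equal $\varepsilon$. Suppose that $\codim\mathcal K_c>1$ for minimal configurations $c=c_\varepsilon$ along a sequence $\varepsilon\to0$. We pass to subsequences freely. Hats refer to the problem of the $d$ heavy bodies.

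Write $y=(\hat y,q)$, where $\hat y$ and $q$ list the positions of the heavy and light bodies relative to the center of mass of the heavy ones. Then $\|y\|^2=\|\hat y\|^2+\varepsilon|q|_\varepsilon^2$, where the norms $|\cdot|_\varepsilon$ converge to the Euclidean norm. Moreover $W=\hat W(\hat y)+\varepsilon\Psi_\varepsilon$, with
\[
\Psi_\varepsilon=\tfrac19|q|_\varepsilon^2+\sum_{i\le d<j}\frac{m_i}{|\hat y_i-q_j|}+\sum_{d<j<k}\frac{\varepsilon}{|q_{jk}|}\ge0 .
\]
It follows that $\min W=\min\hat W+O(\varepsilon)$. The minimizers $a_\varepsilon=(\hat a_\varepsilon,q^\varepsilon)$ therefore satisfy $\Psi_\varepsilon(a_\varepsilon)\le C$, and $\hat a_\varepsilon$ converges to a minimizer $\hat a$ of $\hat W$.

\emph{Step 1: two classes of limiting rays.} The heavy problem falls under the second case in the proof of Theorem~\ref{thm:dimension}. Thus Lemma~\ref{lem:face} applies to it with $S=\{p_0\pm re\}$, for a unit vector $e$. Consider the ball
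\[
\mathcal S=\{x_0+\eta\zeta:\|\zeta-\zeta_0\|\le2\delta\}.
\]
By \eqref{eq:nearS}, the rays from $\mathcal S$ split into two disjoint classes $\mathcal F_\pm$, according to the nearest point $p_0\pm re$ of $S$. Both classes are compact for locally uniform convergence.

Any minimizer $p$ of $\ip\cdot{\zeta_0\mp\delta e}$ on $\hat\Sigma(x_0)$ has $\pm\ip{p-p_0}e\ge r$, as one sees by comparing it with $p_0\pm re$. So, by Proposition~\ref{prop:value}(d), for small $\eta$ all rays from $\hat x_\pm=x_0+\eta(\zeta_0\mp\delta e)$ belong to $\mathcal F_\pm$.

\emph{Step 2: convergence.} The curves $\hat y\in\mathcal F_\pm$ are uniformly bounded. Fix a small closed ball $\mathcal O$ of light positions that are distinct and lie far outside this bound. Let $y_\varepsilon$ be a ray from $(\hat x_\varepsilon,\bar q_\varepsilon)\in\mathcal S\times\mathcal O$, with $\hat x_\varepsilon\to\hat x$. We claim that a subsequence of $\hat y_\varepsilon$ converges to a ray from $\hat x$.

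Take a heavy ray from $\hat x$, and cut it off to equal $\hat a$ after time $2L$, as in Lemma~\ref{lem:glue}. Adjust its ends so that it runs from $\hat x_\varepsilon$ to $\hat a_\varepsilon$. During this time keep the light bodies at $\bar q_\varepsilon$. Then move them to $q^\varepsilon$ in unit time, with bounded speed and bounded $\Psi_\varepsilon$.

To see that the last motion is possible, assume that $\bar q_\varepsilon$, $q^\varepsilon$ and the directions of the $q^\varepsilon_{jk}$ converge. Choose $v$ with each $v_{jk}$ nonzero and not parallel to the corresponding limit direction. Then $|q^\varepsilon_{jk}+sv_{jk}|\ge(|q^\varepsilon_{jk}|+s)/C$ for $s\ge0$. So $\Psi_\varepsilon$ is bounded on a segment $q^\varepsilon+sv$, $0\le s\le s_0$, with $s_0$ small and fixed. The far end of this segment converges to a collision-free position. It can therefore be joined to $\bar q_\varepsilon$ while staying uniformly away from collisions.

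Letting $\varepsilon\to0$ and then $L\to\infty$, this competitor gives $\limsup J(y_\varepsilon)\le\hat V(\hat x)$. On the other hand, $P\ge0$ and
\[
P(y)\ge\hat W(\hat y)-W(a_\varepsilon)+\tfrac1{72}\|\hat y-\hat a_\varepsilon\|^2 .
\]
As in Proposition~\ref{prop:value}, a subsequence of $\hat y_\varepsilon$ converges locally uniformly. By Fatou's lemma, the limit has $\hat J\le\hat V(\hat x)$. This proves the claim.

\emph{Step 3: conclusion.} Choose disjoint closed neighborhoods of $\mathcal F_+$ and $\mathcal F_-$. By Step 2, for small $\varepsilon$ the heavy part of every ray from $\mathcal S\times\mathcal O$ lies in one of them. For initial points with heavy part near $\hat x_\pm$, it lies in the neighborhood of $\mathcal F_\pm$.

Consider a segment parallel and close to $[\hat x_-,\hat x_+]\times\{q\}$, with $q$ interior to $\mathcal O$. Its points admitting a ray of the first class, and those admitting a ray of the second, form two nonempty closed sets that cover it. So the segment meets $\mathfrak M_c$. These segments form an $(m-1)$-parameter family of parallel segments. Hence $\codim\mathcal K_c\le1$, a contradiction. \qed

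\end{document}
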